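\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ds}{\delta_S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bG}{\mathbf G}
\newcommand{\bY}{\mathbf Y}
\newcommand{\br}{\mathbf r}
\newcommand{\av}[1]{\langle #1\rangle}

\title[A short proof of the stability of generic Riemann solutions]
{A short proof of the time-asymptotic stability of generic Riemann solutions
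for the Navier--Stokes--Fourier equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kang, Vasseur and Wang that the
superposition of a rarefaction wave, a viscous contact wave and a shifted viscous
shock is time-asymptotically stable for the one-dimensional
Navier--Stokes--Fourier equations. We keep the framework of $a$-contraction with
shifts, but take volume, velocity and entropy as the unknowns. The rarefaction term
then has a sign by convexity. The shock is handled by one exact identity for its
profile and linear algebra in $\R^3$. For the contact wave, a space-time Hardy
identity and one acoustic multiplier replace the heat-kernel estimates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Lagrangian mass coordinates, a viscous and heat-conducting ideal gas on the line
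obeys the Navier--Stokes--Fourier system
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&v_t-u_x=0,\\
&u_t+p_x=\Big(\mu\frac{u_x}{v}\Big)_x,\\
&E_t+(pu)_x=\Big(\kappa\frac{\theta_x}{v}+\mu\frac{uu_x}{v}\Big)_x .
\end{aligned}\right.
\end{equation}
The state $U=(v,u,\theta)$ consists of the specific volume $v>0$, the velocity $u$
and the temperature $\theta>0$. The pressure, the total energy and the entropy are
\[
p=\frac{R\theta}{v},\qquad E=c_v\theta+\frac{u^2}{2},\qquad s=R\ln v+c_v\ln\theta .
\]
Here $R,\mu,\kappa>0$ and $\gamma>1$ are constants, $c_v=R/(\gamma-1)$, and we put
$c_p=\gamma c_v$. When the initial value $U_0$ has limits $U_\pm$ at $\pm\infty$,
one expects the solution to approach a viscous version of the solution of the Euler
equations ($\mu=\kappa=0$) with Riemann data $U_\pm$.

\medskip
Each elementary wave has its own stability theory. Viscous shocks were treated
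through antiderivatives of the perturbation by Matsumura--Nishihara \cite{MN85},
Kawashima--Matsumura \cite{KM} and Goodman \cite{G}. Rarefactions were treated by
direct energy estimates \cite{MN86,NYZ}. For the viscous contact wave we refer to
Huang--Xin--Yang \cite{HXY}, and to Huang--Li--Matsumura \cite{HLM}, who combined it
with rarefactions by means of an estimate weighted by the heat kernel.

\medskip
Patterns containing both a shock and a rarefaction became accessible through the
method of $a$-contraction with shifts of Kang--Vasseur \cite{KV17,KV21}. With it,
Kang, Vasseur and Wang settled the barotropic case in \cite{KVW23}, and the generic
three-wave pattern for \eqref{NS} in \cite{KVW}. The latter result has since been
carried over to the inflow problem \cite{HKLO}, to a gas without viscosity
\cite{GLWX} and to capillary fluids \cite{HK}, and Chen \cite{C} has built decay
rates on its estimates. For general strictly parabolic systems, Meng \cite{M} and
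Kwon--Meng--Vasseur \cite{KMV} have streamlined the treatment of shocks, for patterns
without a contact wave. The purpose of this paper is to prove the theorem of
\cite{KVW} in a simpler way.

\medskip\noindent
{\bf Riemann problem for the inviscid model:}
The characteristic speeds of the Euler equations are
$\lambda_1=-\sqrt{\gamma p/v}$, $\lambda_2=0$ and $\lambda_3=-\lambda_1$. In the
generic pattern there are two intermediate states $U_*$ and $U^*$ with
\begin{equation}\label{pattern}
U_-\in R_1(U_*),\qquad U_*\in CD_2(U^*),\qquad U^*\in S_3(U_+).
\end{equation}
The first condition says that $v_-\le v_*$ and that $U_-$ lies on the curve
\begin{equation}\label{curve}
s=s_*,\qquad u=u_*-\int_{v_*}^{v}\lambda_1(v',s_*)\,dv' .
\end{equation}
Put $w_-=\lambda_1(U_-)$ and $w_*=\lambda_1(U_*)$. The rarefaction wave $U^r(x/t)$
is the state on \eqref{curve} at which $\lambda_1=w^r(x/t)$, where $w^r(x/t)$ is the
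point of $[w_-,w_*]$ nearest to $x/t$. The second condition says that $u_*=u^*$ and
$p_*=p^*$. The third says that $v^*\le v_+$ and that the jumps between $U^*$ and
$U_+$ satisfy $\sigma[v]=-[u]$, $\sigma[u]=[p]$, $\sigma[E]=[pu]$ with a speed
$\sigma>0$.

\medskip\noindent
{\bf Viscous ansatz of the Riemann solution:}
The contact discontinuity is replaced by the viscous contact wave of \cite{HXY},
\begin{equation}\label{contact}
U^C=\Big(\frac{R\Theta}{p_*},\ u_*+\frac{\kappa}{c_p}\frac{\Theta_x}{\Theta},\
\Theta\Big),\qquad
\Theta_t=\frac{\kappa p_*}{Rc_p}\Big(\frac{\Theta_x}{\Theta}\Big)_x ,
\end{equation}
where $\Theta=\Theta(x/\sqrt{1+t})>0$ is the self-similar solution with limits
$\theta_*$ at $-\infty$ and $\theta^*$ at $+\infty$. The shock is replaced by the
traveling wave $U^S(x-\sigma t)$ of \eqref{NS} with $U^S(-\infty)=U^*$ and
$U^S(+\infty)=U_+$. By Gilbarg's theorem \cite{Gi}, for $v^*<v_+$ this profile
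exists, is unique up to translation, and satisfies
\begin{equation}\label{monotone}
(v^S)'>0,\qquad (\theta^S)'<0 .
\end{equation}
Given a shift $X(t)$, the ansatz is
\[
\widetilde U(t,x)=U^r(x/t)+U^C(t,x)+U^S(x-\sigma t-X(t))-U_*-U^* .
\]

Fix a smooth state $\underline U(x)$ equal to $U_\pm$ for $\pm x\ge1$. A solution of
\eqref{NS} on $[0,T]$ is called \emph{strong} if
$U-\underline U\in C([0,T];H^1(\R))$, if $u_{xx},\theta_{xx}\in L^2((0,T)\times\R)$,
and if $v$ and $\theta$ have a positive lower bound. A global strong solution is one
that is strong on every $[0,T]$.

\begin{theorem}[Kang--Vasseur--Wang \cite{KVW}]\label{thm}
For every $U_+\in\R_+\times\R\times\R_+$ there are $\delta_0,\eps_0>0$ with the
following property. Assume \eqref{pattern}, together with
\[
|v_+-v^*|+|v^*-v_*|+|v_*-v_-|\le\delta_0
\]
and
\begin{equation}\label{data}
\sum_\pm\|U_0-U_\pm\|_{L^2(\R_\pm)}+\|U_{0x}\|_{L^2(\R)}<\eps_0 .
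\end{equation}
Then \eqref{NS} has a unique global strong solution $U$ with initial value $U_0$,
and there is a shift $X\in C^1([0,\infty))$ such that
\begin{gather}
U-\widetilde U\in C((0,\infty);H^1(\R)),\label{c1}\\
(u,\theta)_{xx}-(u^S,\theta^S)''(x-\sigma t-X(t))\in L^2(0,\infty;L^2(\R)),
\label{c2}\\
\lim_{t\to\infty}\ \sup_{x\in\R}|U(t,x)-\widetilde U(t,x)|=0,\qquad
\lim_{t\to\infty}\dot X(t)=0 .\label{c3}
\end{gather}
\end{theorem}

\begin{remark}
This is the full statement of \cite[Theorem 1.1]{KVW}. The three wave strengths are
unrelated, $\eps_0$ does not depend on them, and $\gamma,\mu,\kappa$ are
unrestricted.
\end{remark}

\begin{remark}
We take three classical facts from the literature: the existence of $\Theta$,
Gilbarg's theorem as stated above, and local well-posedness
(Proposition \ref{local}). Every estimate on the waves and on the perturbation is
proved below.
\end{remark}

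\noindent
{\bf The method of proof:}
As in \cite{KVW}, we estimate a weighted relative entropy, in the sense of Dafermos
\cite{D} and DiPerna \cite{DP}, around an ansatz with a shifted shock, and we use the
Poincar\'e inequality of \cite{KV21}. Four changes remove the long parts of that
argument.

\smallskip
(1) \emph{The unknown is $W=(v,u,s)$, and the waves are added in these variables.}
The relative entropy identity becomes the single line \eqref{etat}. The rarefaction
enters it with a good sign because $p$ is convex in $(v,s)$, a fact familiar from the
theory of rarefactions \cite{NYZ}. We discard this term and never use it again.

\smallskip
(2) \emph{The shock profile satisfies the exact identity \eqref{exact}.} It comes
from subtracting the two nullclines of Gilbarg's phase plane. It gives the classical
logistic approximation of a weak profile (compare \cite{MP,KMV}) with the sharp
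constant, and replaces the second-order expansions of \cite[Appendix B]{KVW}. From
\cite{M,KMV} we borrow the idea of a weight whose amplitude is a large fixed multiple
of the shock strength, together with a large gain in the shift. Our shift is driven
just by an average of the velocity perturbation. The leading order estimate is then a
statement about four constant quadratic forms on $\R^3$.

\smallskip
(3) \emph{The contact wave is controlled with the weight $\omega=1/(1+t+x^2)$.} The
separation into a standing mode and two acoustic modes, and the use of a primitive of
the weight as a multiplier for the latter, come from \cite{HLM}. In
\cite[Appendix C]{KVW}, which follows \cite{HLM}, the standing mode is a linear
combination of the volume and temperature perturbations. Its equation has a quadratic
hyperbolic term that must be removed by cubic corrections. We use the true entropy
perturbation, whose equation has no hyperbolic term. It is then enough to use
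\begin{equation}\label{hardy}
\partial_t\big(2(1+t)\omega\big)+\partial_x(x\omega)=\omega ,
\end{equation}
the parabolic analogue of the identity $\operatorname{div}(x/|x|^2)=1/|x|^2$ behind
Hardy's inequality in $\R^3$.

\smallskip
(4) \emph{The errors are estimated once.} All residuals and wave interactions obey one
bound (Lemma \ref{inter}), and one lemma linearizes the equations at $U_+$
(Lemma \ref{lin}). The derivative estimate is then that of a system with constant
coefficients.

\medskip
Section \ref{sec2} collects the properties of the three waves. In Section \ref{sec3}
we define the shift, state the a priori estimate and deduce Theorem \ref{thm}.
Section \ref{sec4} contains the estimates of order zero. Section \ref{sec5} contains
the derivative estimate and completes the proof.

\section{Preliminaries}\label{sec2}

We regard $\theta=v^{1-\gamma}e^{s/c_v}$, $p=Rv^{-\gamma}e^{s/c_v}$ and $E$ as
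functions of $W=(v,u,s)$, and write $W_+$, $W^C$, $W^S$, and so on, for states and
waves in these variables. For $\alpha>0$ the function $v^{-\alpha}e^{s/c_v}$ has a
positive definite Hessian in $(v,s)$. Hence
\begin{equation}\label{convex}
p\ \text{is convex},\qquad \nabla^2E>0,\qquad \nabla E=(-p,u,\theta).
\end{equation}
Since $\theta s_t=c_v\theta_t+pv_t$, for strong solutions \eqref{NS} is equivalent to
\begin{equation}\label{NSW}
W_t=\cL[W]:=(u,-p,0)_x+\cF[W]_x+\cP[W],
\end{equation}
where
\[
\cF[W]=\Big(0,\frac{\mu u_x}{v},\frac{\kappa\theta_x}{v\theta}\Big),\qquad
\cP[W]=\Big(0,0,\frac{\mu u_x^2}{v\theta}+\frac{\kappa\theta_x^2}{v\theta^2}\Big).
\]

Let $\delta\in(0,1)$ be a small upper bound for the sum of the three wave strengths,
and let $\ds=v_+-v^*$. We assume $\ds>0$. (If $\ds=0$, take $X=0$ and
$\sigma=\lambda_3(U_+)$, and omit all shock terms.) The positive constants $C,c$, and
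those implied by $O(\cdot)$, depend only on $U_+,R,\gamma,\mu,\kappa$. We write
$\|\cdot\|$ for the norm of $L^2(\R)$, and
\[
\|f\|_{*,\Omega}=\|f\|_{L^1(\Omega)}+\|f\|_{L^\infty(\Omega)},\qquad
\|f\|_*=\|f\|_{*,\R}\ge\|f\| .
\]
For the wave $W^j$, $j\in\{R,C,S\}$, we put $d_j=|W^j_x|+|W^j_{xx}|$. All residuals
will be measured by
\[
q(t)=\frac{\delta}{1+\delta t}.
\]
Since $q$ increases with $\delta$, we have
\begin{equation}\label{q}
q\le\min\Big\{\delta,\frac1{1+t}\Big\},\qquad
\frac{\delta}{1+t}+\delta e^{-ct}+\ds e^{-c\ds t}\le Cq,\qquad
\int_0^\infty q^{4/3}\,dt=3\delta^{1/3}.
\end{equation}

\subsection{Approximate rarefaction wave}
Following \cite{MN86}, let $w$ solve $w_t+ww_x=0$ with initial value
$w_0(x)=\frac12(w_*+w_-)+\frac12(w_*-w_-)\tanh x$. Let $W^R(t,x)$ be the state on
\eqref{curve} at which $\lambda_1=w(t,x)$.

\begin{lemma}\label{rare}
We have $W^R_t=(u^R,-p^R,0)_x$ and $v^R_t\ge0$. Moreover $\|d_R\|_*\le C\delta$,
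\[
|W^R_t|+d_R\le Cq,\qquad \big\||W^R_{xx}|+|W^R_x|^2\big\|_*\le Cq,\qquad
\|d_R\|_{*,\{x\ge w_*t/2\}}\le Cq,
\]
and $\sup_x|W^R(t,x)-W^r(x/t)|\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The state $W^R$ is a smooth function of $w$, so $W^R_t=-wW^R_x$. With \eqref{curve}
and $p_v=-\lambda_1^2$ this gives the equation. Along the characteristics
$x=y+tw_0(y)$,
\[
w=w_0(y),\qquad 0\le w_x=\frac{w_0'(y)}{1+tw_0'(y)}\le Cq,\qquad
|w_{xx}|=\frac{|w_0''(y)|}{(1+tw_0'(y))^3}\le2w_x .
\]
As $w<0$ and $v^R$ increases with $w$, we get $v^R_t\ge0$. Also
$|W^R_t|+d_R\le Cw_x$ and $\|w_x\|_{L^1}\le C\delta$. Like $w_0'$, the function $w_x$
first increases and then decreases, so
$\|w_{xx}\|_{L^1}=2\|w_x\|_{L^\infty}\le Cq$. This proves the bounds on the whole
line. If $x\ge w_*t/2$, then $y\ge|w_*|t/2$, so $w_x$ and $w_*-w=\int_x^\infty w_x$
are at most $C\delta e^{-ct}$. Finally, $x/t=w+y/t$ gives
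$|w-w^r(x/t)|\le\min\{|y|/t,\,Ce^{-2|y|}\}$, which tends to zero uniformly in $y$.
\end{proof}

\subsection{Viscous contact wave}

\begin{lemma}\label{cont}
We have $v^C_t=u^C_x$ and
\[
(1+t)^{1/2}|W^C_x|+(1+t)\big(|W^C_t|+|W^C_{xx}|\big)
+(1+t)^{3/2}\big|W^C_t-\cL[W^C]\big|\le C\delta e^{-cx^2/(1+t)} .
\]
\end{lemma}

\begin{proof}
In the variable $z=x/\sqrt{1+t}$, the function $f=\Theta'/\Theta$ solves
$f'=-\frac{Rc_p}{2\kappa p_*}z\Theta f$. So $f$ does not change sign, $\Theta$ stays
between $\theta_*$ and $\theta^*$, and
$|f(0)|e^{-Cz^2}\le|f(z)|\le|f(0)|e^{-cz^2}$. From
$\int f\,dz=\ln(\theta^*/\theta_*)$ we get $|f(0)|\le C\delta$, and the equation then
gives $|f|+|f'|+|f''|\le C\delta e^{-cz^2}$. By \eqref{contact}, the pressure $p^C$
and the difference $s^C-c_p\ln\Theta$ are constant, and
\[
u^C-u_*=\frac{\kappa f(z)}{c_p\sqrt{1+t}},\qquad
W^C_t-\cL[W^C]=\Big(0,\ u^C_t-\Big(\frac{\mu u^C_x}{v^C}\Big)_x,\
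-\frac{\mu(u^C_x)^2}{v^C\Theta}\Big).
\]
The bounds follow by differentiation.
\end{proof}

\subsection{Viscous shock wave}
We normalize the profile by $v^S(0)=\frac12(v^*+v_+)$. Another normalization only
adds a constant to $X$. Put
\begin{equation}\label{consts}
c_+=\sqrt{\frac{\gamma p_+}{v_+}},\qquad \br=(1,-c_+,0),\qquad
\nu=\mu+\frac{(\gamma-1)\kappa}{c_p},\qquad k=\frac{(\gamma+1)c_+}{2\nu}.
\end{equation}

\begin{lemma}\label{shock}
We have $\sigma=c_++O(\ds)$ and, for all $\xi\in\R$,
\begin{gather}
(W^S)'=\big(\br+O(\ds)\big)(v^S)',\label{dir}\\
(v^S)'=\big(k+O(\ds)\big)(v^S-v^*)(v_+-v^S),\label{logistic}\\
d_S\le C(v^S)'\le C\ds^2e^{-c\ds|\xi|}.\label{tail}
\end{gather}
\end{lemma}

\begin{proof}
We drop the superscript $S$. The first two equations of \eqref{NS} give
$u'=-\sigma v'$ and $p-\mu u'/v=p_+-\sigma^2(v-v_+)$. Insert these in the temperature
equation $(\kappa\theta'/v)'=-\sigma c_v\theta'+(p-\mu u'/v)u'$ and integrate. We
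obtain
\begin{equation}\label{ode}
\mu\sigma v'=R\big(T_1(v)-\theta\big),\qquad
\frac{\kappa\theta'}{\sigma v}=c_v\big(T_2(v)-\theta\big),
\end{equation}
with the two parabolas
\[
RT_1=v\big(p_+-\sigma^2(v-v_+)\big),\qquad
c_vT_2=c_v\theta_+-p_+(v-v_+)+\tfrac12\sigma^2(v-v_+)^2 .
\]
Their difference satisfies
\[
R(T_1-T_2)=(v-v_+)\Big(\gamma p_+-\sigma^2v_+-\frac{\gamma+1}{2}\sigma^2(v-v_+)\Big).
\]
It vanishes at $v^*$, because $(v^*,\theta^*)$ is a rest point of \eqref{ode}. Hence
$\sigma^2(v_+-\frac{\gamma+1}2\ds)=\gamma p_+$, so that $\sigma=c_++O(\ds)$.
Subtracting $\gamma-1$ times the second equation of \eqref{ode} from the first, we
find
\begin{equation}\label{exact}
\mu\sigma v'-\frac{(\gamma-1)\kappa}{\sigma v}\,\theta'
=\frac{\gamma+1}{2}\,\sigma^2(v-v^*)(v_+-v).
\end{equation}

It remains to determine $n=-\theta'/(vv')$, which is smooth and positive on $\R$ by
\eqref{monotone}. Differentiating \eqref{ode} gives
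\[
n'=-\frac{\sigma c_v}{\kappa}\big(vn+T_2'(v)\big)
-\frac{R}{\mu\sigma}\,n\big(vn+T_1'(v)\big).
\]
For $v\in[v^*,v_+]$, both $-T_1'(v)/v$ and $-T_2'(v)/v$ lie in an interval
$[n_1,n_2]$ whose endpoints equal $p_+/(c_vv_+)+O(\ds)$. Where $n>n_2$ we have
$n'\le-c(n-n_2)^2$, so $n$ would blow up at a finite point to the left. Where $n<n_1$
we have $n'\ge c(n_1-n)$, so $n$ would reach zero at a finite point to the left.
Therefore $n_1\le n\le n_2$ everywhere, that is,
\[
c_v\theta'=-\big(p_++O(\ds)\big)v' .
\]
This gives $\theta s'=c_v\theta'+pv'=O(\ds)v'$, and \eqref{dir} follows. It also shows
that the left side of \eqref{exact} is $(c_+\nu+O(\ds))v'$, which is
\eqref{logistic}. By \eqref{logistic}, $\ln\frac{v-v^*}{v_+-v}$ has derivative at least
$c\ds$, and it vanishes at $0$. This gives the second inequality in \eqref{tail}. The
first follows from \eqref{dir} and the derivative of \eqref{ode}.
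\end{proof}

\subsection{Weighted Poincar\'e inequality}
For any translate $v^S$ of the profile, $\ds^{-1}v^S_x\,dx$ is a probability measure.
We write
\[
\av{f}=\frac1{\ds}\int_\R f\,v^S_x\,dx .
\]
The next lemma is the inequality of \cite[Lemma 2.9]{KV21}, written in the variable
$x$.

\begin{lemma}\label{poin}
For $f\in H^1(\R)$,
\[
\|f_x\|^2\ge(2k-C\ds)\,\ds\big(\av{f^2}-\av{f}^2\big).
\]
\end{lemma}

\begin{proof}
Regard $f$ as a function of $y=(v^S-v^*)/\ds\in(0,1)$. By the Cauchy--Schwarz
inequality and Fubini's theorem,
\[
\av{f^2}-\av f^2=\iint_{y_1<y_2}|f(y_2)-f(y_1)|^2
\le\iint_{y_1<y_2}(y_2-y_1)\int_{y_1}^{y_2}f_y^2\,dy
=\frac12\int_0^1y(1-y)f_y^2\,dy .
\]
Now $\|f_x\|^2=\int_0^1f_y^2\,y_x\,dy$, and $y_x=(k+O(\ds))\ds\,y(1-y)$ by
\eqref{logistic}.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec3}

\subsection{Local in time estimates on the solution}
We use the classical local theory (see \cite{N} and \cite[Chapter 2]{AKM}) in the
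following form.

\begin{proposition}\label{local}
For each $M>1$ there is $T_0>0$ such that, if $\|U_0-\underline U\|_{H^1}\le M$ and
$v_0,\theta_0\ge1/M$, then \eqref{NS} has a unique strong solution on $[0,T_0]$ with
initial value $U_0$.
\end{proposition}

\subsection{Construction of shift}
From now on the shock profile and its derivatives are evaluated at
$x-\sigma t-X(t)$, also in $\av{\cdot}$. We compare the solution with
\[
\bar W=(\bar v,\bar u,\bar s)=W^R+W^C+W^S-W_*-W^*,
\]
and we set $\bar p=p(\bar W)$, $\bar\theta=\theta(\bar W)$ and
\[
\Phi=(\phi,\psi,\zeta)=W-\bar W,\qquad \pi=p-\bar p,\qquad
\vartheta=\theta-\bar\theta,\qquad Z=(\psi,\vartheta).
\]
The temperature $\bar\theta$ differs from the sum of the three temperatures by
\[
I=\bar\theta-(\theta^R+\theta^C+\theta^S-\theta_*-\theta^*).
\]
The shift is defined by
\begin{equation}\label{shift}
\dot X=K\av{\psi},\qquad X(0)=0 .
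\end{equation}
The constant $K$ is fixed in Lemma \ref{lead} and depends only on
$U_+,R,\gamma,\mu,\kappa$. For a strong solution on $[0,T]$, the function $u$ is
bounded and continuous, and $d_S\in L^1\cap L^\infty$. So the right side of
\eqref{shift} is bounded, continuous in $t$ and uniformly Lipschitz in $X$. Hence
\eqref{shift} has a unique solution $X\in C^1([0,T])$, and
\begin{equation}\label{Xdot}
|\dot X|\le K\av{|\psi|}\le K\|\psi\|_{L^\infty}.
\end{equation}

\subsection{A priori estimates}
Recall that $\omega=1/(1+t+x^2)$. The dissipation is $\cD=\cD_1+\cD_2+\cD_3$, where
\[
\cD_1=\|Z_x\|^2+\ds\av{|\Phi|^2},\qquad
\cD_2=\|\Phi_x\|^2+\|Z_{xx}\|^2,\qquad
\cD_3=\int_\R\omega|\Phi|^2\,dx .
\]

\begin{proposition}\label{apriori}
There are $C_0,\eps_1>0$, depending only on $U_+,R,\gamma,\mu,\kappa$, with the
following property. Let $0<\eps\le\eps_1$ and $\delta\le\eps^2$, and let $U$ be a
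strong solution on $[0,T]$ with $\sup_{[0,T]}\|\Phi\|_{H^1}\le\eps$. Then
\begin{equation}\label{main}
\sup_{[0,T]}\|\Phi\|_{H^1}^2+\int_0^T\cD\,dt
\le C_0\big(\|\Phi(0)\|_{H^1}^2+\delta^{1/3}\big).
\end{equation}
In addition, on $[0,T]$,
\begin{equation}\label{extra}
\|I\|_{L^\infty}+\|I_{xx}\|\le C_0q,\qquad
\Big|\frac{d}{dt}\|(\phi_x,Z_x)\|^2\Big|\le C_0(\cD+q^2)\quad\text{a.e.}
\end{equation}
\end{proposition}

The proof occupies Sections \ref{sec4} and \ref{sec5}. We first deduce the theorem.

\subsection{Conclusion}
Take $\delta=\delta_0=\eps^9$ and $\eps_0=\eps^2$. By the exponential tails of the
three waves,
\[
\sum_\pm\|\bar W(0)-W_\pm\|_{L^2(\R_\pm)}+\|\bar W_x(0)\|\le C\sqrt\delta .
\]
By \eqref{data} and the Sobolev inequality, $|U_0-U_\pm|\le C\eps_0$ on $\R_\pm$. So
\eqref{data} also holds in the variables $W$, up to a constant factor, and
$\|\Phi(0)\|_{H^1}\le C\eps^2$. The right side of \eqref{main} is then at most
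$C\eps^3$. Fix $\eps\le\eps_1$ so small that this is less than $\eps^2/4$ and that
$\|\Phi(0)\|_{H^1}<\eps/2$. By continuity, $\|\Phi\|_{H^1}\le\eps/2$ as long as the
solution exists. In particular $v$ and $\theta$ stay close to $v_+$ and $\theta_+$,
$\dot X$ is bounded, and $\|U-\underline U\|_{H^1}$ is bounded on bounded time
intervals. By Proposition \ref{local}, the solution is global and unique. Moreover
$\cD\in L^1(0,\infty)$.

The function $U^r$ is Lipschitz and constant on each side of a bounded interval, and
the other two waves are smooth with exponential tails. Hence
$\widetilde U-\underline U\in C((0,\infty);H^1)$, which gives \eqref{c1}. Next,
\[
(u,\theta)_{xx}-(u^S,\theta^S)_{xx}
=Z_{xx}+(0,I_{xx})+(u^R,\theta^R)_{xx}+(u^C,\theta^C)_{xx}.
\]
By \eqref{extra} and Lemmas \ref{rare} and \ref{cont}, the $L^2$ norm of the right side
is at most $C(\sqrt\cD+q+(1+t)^{-3/4})$. This proves \eqref{c2}.

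Finally, $\|(\phi_x,Z_x)\|^2$ and its derivative are integrable on $(0,\infty)$, so
this function tends to zero. Since $\|f\|_{L^\infty}^2\le\|f\|\|f_x\|$, we get
$\|(\phi,\psi,\vartheta)\|_{L^\infty}\to0$. Now
\[
U-\widetilde U=(\phi,\psi,\vartheta+I)+U^R-U^r(x/t),
\]
so \eqref{c3} follows from \eqref{extra}, Lemma \ref{rare} and \eqref{Xdot}. \qed

\medskip\noindent
$\bullet$ {\bf Notations:} In the rest of the paper the hypotheses of
Proposition \ref{apriori} are in force and $\eps$ is small. Thus
\begin{equation}\label{small}
|\Phi|+|W-W_+|+|\bar W-W_+|+|\dot X|\le C\eps,\qquad |X(t)|\le\sigma t/4 .
\end{equation}
Integrals without limits are over $x\in\R$. We put
\[
\cN=\eps\cD+q^{4/3},
\]
and terms of size $O(\cN)$ will be harmless. For functions of $(t,x)$ we write
\[
f\approx g\qquad\text{if}\qquad\|f-g\|\le C\big(\eps\sqrt\cD+q\big).
\]
Since $q^{2/3}\le\eps$, we have $q\sqrt\cD\le\eps\cD+q^2/\eps\le\cN$. Therefore
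\begin{equation}\label{rule}
f\approx0,\quad\|g\|\le C\big(\sqrt\cD+q\big)
\qquad\Longrightarrow\qquad\int|fg|\le C\cN .
\end{equation}

\section{Relative entropy estimates}\label{sec4}

Our goal in this section is the following pair of inequalities.

\begin{lemma}\label{zero}
There are functionals $\cE_1(t)$ and $\cE_3(t)$, with
$c\|\Phi\|^2\le\cE_1\le C\|\Phi\|^2$ and $|\cE_3|\le C\|\Phi\|^2$, such that
\begin{align}
\cE_1'+c\cD_1&\le C\cN,\label{E1}\\
\cE_3'+c\cD_3&\le C\big(\cD_1+\cD_2+\cN+(1+t)^{-3/2}\|\Phi\|^2\big).\label{E3}
\end{align}
\end{lemma}

\subsection{Wave interaction estimates}
Define the residual of the ansatz by $Q=\bar W_t+\dot XW^S_x-\cL[\bar W]$. Since
$-\sigma W^S_x=\cL[W^S]$,
\begin{equation}\label{Q}
Q=\big(W^R_t-\cL[W^R]\big)+\big(W^C_t-\cL[W^C]\big)
+\Big(\sum_j\cL[W^j]-\cL[\bar W]\Big).
\end{equation}
The first component of each bracket is zero.

\begin{lemma}\label{inter}
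We have $\|Q\|_*+\|I\|_{L^\infty}+\|I_{xx}\|_*\le Cq$.
\end{lemma}

\begin{proof}
Split the line into $\Omega_R=(-\infty,w_*t/2)$, $\Omega_C=[w_*t/2,\sigma t/2]$ and
$\Omega_S=(\sigma t/2,\infty)$. Outside $\Omega_C$ we have $|x|\ge ct$. Outside
$\Omega_S$ we have $x-\sigma t-X\le-\sigma t/4$. So Lemmas \ref{rare}--\ref{shock} and
\eqref{q} give
\[
\|d_j\|_*\le C\delta,\qquad\|d_j\|_{*,\R\setminus\Omega_j}\le Cq,\qquad j=R,C,S .
\]
Integrating $W^j_x$ from the appropriate infinity, we see that on $\Omega_i$ each wave
$W^j$ with $j\ne i$ is within $Cq$ of its end state on that side. Hence
$|\bar W-W^i|+|I|\le Cq$ on $\Omega_i$.

Both $\cL[W]$ and $\theta(W)_{xx}$ have the form
$\cA[W]=A_1(W)W_x+A_2(W)W_{xx}+A_3(W)(W_x,W_x)$ with smooth coefficients. On
$\Omega_i$,
\[
\Big|\cA[\bar W]-\sum_j\cA[W^j]\Big|
\le\big|\cA[\bar W]-\cA[W^i]\big|+\sum_{j\ne i}\big|\cA[W^j]\big|
\le Cq\,d_i+C\sum_{j\ne i}d_j .
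\]
This bounds $I_{xx}$ and the last bracket of \eqref{Q}. The first bracket is
$O(|W^R_{xx}|+|W^R_x|^2)$ and is bounded by Lemma \ref{rare}. By Lemma \ref{cont}, the
second has norm $\|\cdot\|_*$ at most $C\delta/(1+t)\le Cq$.
\end{proof}

\subsection{The perturbed system}
By \eqref{NSW} and the definition of $Q$,
\begin{equation}\label{pert}
\Phi_t=(\psi,-\pi,0)_x+F_x+S+\dot XW^S_x,
\end{equation}
where $F=\cF[W]-\cF[\bar W]$ and $S=\cP[W]-\cP[\bar W]-Q$. Note that $F_1=S_1=0$. For a
strong solution, $\Phi_t$, $\phi_{xt}$, $Z_t$ and $Z_{xx}$ lie in
$L^2((0,T)\times\R)$. So the functionals differentiated below are absolutely
continuous, and the computations hold for almost every $t$.

Put $\Gamma=q+\delta\sqrt{1+t}\,\omega+v^S_x$. Since
$e^{-cx^2/(1+t)}\le C(1+t)\omega$, Lemmas \ref{rare}--\ref{shock} give
\begin{equation}\label{Gamma}
|\bar W_t|+|\bar W_x|+|\bar W_{xx}|\le C\Gamma\le C\delta,\qquad
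|W^C_t|\le C\delta\omega .
\end{equation}
For a smooth function $\alpha$, and $\partial=\partial_t$ or $\partial_x$, it follows
that
\begin{equation}\label{chain}
\partial\big(\alpha(W)-\alpha(\bar W)\big)
=\nabla\alpha(W)\cdot\partial\Phi+O(\Gamma|\Phi|).
\end{equation}
Taking $\alpha=\theta$ and using $\theta_s>0$, we get
\begin{equation}\label{equiv}
|Z_x|\le C\big(|\Phi_x|+\Gamma|\Phi|\big),\qquad
|\Phi_x|\le C\big(|\phi_x|+|Z_x|+\Gamma|\Phi|\big).
\end{equation}
Let $\mu_+=\mu/v_+$ and $\kappa_+=\kappa/(v_+\theta_+)$. The differentials of $p$ and
$\theta$ at $W_+$ are the linear forms
\begin{equation}\label{diff}
dp(z)=-c_+^2z_1+\frac{p_+}{c_v}z_3,\qquad
d\theta(z)=\frac{\theta_+z_3-p_+z_1}{c_v},\qquad z\in\R^3 .
\end{equation}

\begin{lemma}\label{lin}
The following relations hold:
\begin{gather}
\Gamma\Phi\approx0,\qquad\dot Xd_S\approx0,\qquad S\approx0,\qquad
\int|S||\Phi|\le C\cN,\label{lin1}\\
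F\approx(0,\mu_+\psi_x,\kappa_+\vartheta_x),\qquad
F_x\approx(0,\mu_+\psi_{xx},\kappa_+\vartheta_{xx}),\label{lin2}\\
\pi_x\approx dp(\Phi_x),\qquad\vartheta_x\approx d\theta(\Phi_x),\qquad
\vartheta_t\approx d\theta(\Phi_t).\label{lin3}
\end{gather}
\end{lemma}

\begin{proof}
From $(1+t)\omega\le1$ and $v^S_x\le C\delta^2$ we get
$\|\Gamma\Phi\|\le C(q+\delta\sqrt\cD)$. From \eqref{tail} and \eqref{Xdot} we get
$\|\dot Xd_S\|^2\le C\ds^3\av{\psi^2}\le C\delta^2\cD_1$.

Each nonzero component of $F$ has the form
$\alpha(W)f_x+(\alpha(W)-\alpha(\bar W))\bar f_x$, where $(f,\bar f)$ is
$(\psi,\bar u)$ or $(\vartheta,\bar\theta)$. Also, $\cP$ is quadratic in
$(u_x,\theta_x)$. So \eqref{small} and \eqref{Gamma}--\eqref{equiv} give
\begin{align*}
|F-(0,\mu_+\psi_x,\kappa_+\vartheta_x)|&\le C\big(\eps|Z_x|+\Gamma|\Phi|\big),\\
|F_x-(0,\mu_+\psi_{xx},\kappa_+\vartheta_{xx})|
&\le C\big(\eps|Z_{xx}|+|\Phi_x||Z_x|+\Gamma|\Phi_x|+\Gamma|\Phi|\big),\\
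|S|&\le C\big(|Z_x|^2+\Gamma|Z_x|+\Gamma^2|\Phi|\big)+|Q| .
\end{align*}
We have $\|\Phi_x\|+\|Z_x\|\le C\eps$ and $\|Z_x\|_{L^\infty}\le C\sqrt\cD$. With
Lemma \ref{inter}, this shows that all three right sides are $\approx0$. Furthermore,
by \eqref{rule},
\[
\int|S||\Phi|\le C\cN+\|Q\|_{L^1}\|\Phi\|_{L^\infty}
\le C\cN+Cq\,\eps^{1/2}\cD^{1/4}\le C\cN,
\]
where the last step is Young's inequality. Finally, \eqref{lin3} follows from
\eqref{chain} and \eqref{small}. For its last relation we use
$\|\Phi_t\|\le C(\sqrt\cD+q)$, which follows from \eqref{pert} and the relations already
proved.
\end{proof}

\subsection{Relative entropy method}
For a function $\alpha$ of $W$, write
$\alpha(W|\bar W)=\alpha(W)-\alpha(\bar W)-\nabla\alpha(\bar W)\cdot\Phi$. We define
\[
\eta=E(W|\bar W),\qquad a=1+K(v^S-v^*),\qquad\cE_1=\int a\eta .
\]
By \eqref{convex}, $\eta$ is comparable to $|\Phi|^2$. Also $1\le a\le1+K\delta$, so
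$\cE_1$ is comparable to $\|\Phi\|^2$. Its evolution is governed by four quadratic
forms on $\R^3$:
\begin{align*}
\bG(z)&=\tfrac{c_+}2\nabla^2E(W_+)(z,z)-z_2\,dp(z),&
\bY(z)&=z_2\big(dp(z)+c_+z_2\big),\\
\bB(z)&=\tfrac{c_+}2\nabla^2p(W_+)(z,z),&
\bD(z)&=\mu_+z_2^2+\kappa_+\,d\theta(z)^2 .
\end{align*}
They come from the weight, the shift, the compression in the shock, and the
diffusion, respectively.

\begin{lemma}\label{rel}
We have
\[
\cE_1'\le-\ds\av{(K\bG-\bB)(\Phi)}-K\ds\bY(\av\Phi)-\int\bD(\Phi_x)+C\cN .
\]
\end{lemma}

\begin{proof}
Let $\Psi=\nabla E(W)-\nabla E(\bar W)=(-\pi,\psi,\vartheta)$. By the chain rule,
\begin{equation}\label{etat}
\eta_t=\Psi\cdot\Phi_t+\big(\Psi-\nabla^2E(\bar W)\Phi\big)\cdot\bar W_t
=\Psi\cdot\Phi_t-\bar v_t\,p(W|\bar W)+\bar s_t\,\theta(W|\bar W).
\end{equation}
Insert \eqref{pert}, and use $\Psi\cdot(\psi,-\pi,0)_x=-(\pi\psi)_x$, $a_x=Kv^S_x$ and
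$a_t=-(\sigma+\dot X)a_x$. This gives $\cE_1'=J_1+J_2+J_3+J_4$, where
\begin{align*}
J_1&=-K\ds\av{(\sigma+\dot X)\eta-\pi\psi},&
J_2&=\dot X\int a\Psi\cdot W^S_x,\\
J_3&=\int a\big(\bar s_t\,\theta(W|\bar W)-\bar v_t\,p(W|\bar W)\big),&
J_4&=\int\big(a\Psi\cdot S-(a\Psi)_x\cdot F\big).
\end{align*}
In the terms that carry the factor $v^S_x$, we use Taylor's formula and freeze the
coefficients at $W_+$. By \eqref{small} and Lemma \ref{shock}, the error is
$O(\eps\ds\av{|\Phi|^2})=O(\cN)$. Since $\Psi\cdot\br=-\pi-c_+\psi$ and
$\dot X=K\av\psi$, we get
\[
J_1=-K\ds\av{\bG(\Phi)}+O(\cN),\qquad J_2=-K\ds\bY(\av\Phi)+O(\cN).
\]

In $J_3$ we have $\bar W_t=W^R_t+W^C_t-(\sigma+\dot X)W^S_x$. The rarefaction
contributes $-\int av^R_t\,p(W|\bar W)$, which is nonpositive by \eqref{convex} and
Lemma \ref{rare}. The contact wave contributes $O(\delta\cD_3)$, by \eqref{Gamma}. The
shock contributes $\ds\av{\bB(\Phi)}+O(\cN)$, because $s^S_x=O(\ds)v^S_x$. Thus
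\[
J_3\le\ds\av{\bB(\Phi)}+C\cN .
\]
Finally $(a\Psi)_x\approx\Psi_x$, so Lemma \ref{lin} and \eqref{rule} give
$J_4=-\int\bD(\Phi_x)+O(\cN)$.
\end{proof}

\subsection{Leading order estimates}

\begin{lemma}\label{lead}
There is $K>0$, depending only on $U_+,R,\gamma,\mu,\kappa$, such that for small $\ds$
and every $\Phi\in H^1(\R;\R^3)$,
\[
\ds\av{(K\bG-\bB)(\Phi)}+K\ds\bY(\av\Phi)+\frac34\int\bD(\Phi_x)
\ge c\,\ds\av{|\Phi|^2}.
\]
\end{lemma}

\begin{proof}
By \eqref{convex} and \eqref{diff},
\[
\nabla^2E(W_+)(z,z)=-z_1\,dp(z)+z_2^2+z_3\,d\theta(z)
=\frac{dp(z)^2}{c_+^2}+z_2^2+\frac{\theta_+}{c_p}z_3^2 .
\]
Therefore
\begin{align*}
\bG(z)&=\frac{(dp(z)-c_+z_2)^2}{2c_+}+\frac{c_+\theta_+}{2c_p}z_3^2,\\
\big(\bY+\tfrac12\bG\big)(z)
&=c_+z_2^2+\frac{(dp(z)+c_+z_2)^2}{4c_+}+\frac{c_+\theta_+}{4c_p}z_3^2 .
\end{align*}
So $\bY+\frac12\bG$ is positive definite, while $\bG$ is nonnegative and vanishes
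exactly on $\R\br$. On that line, by \eqref{consts},
\[
\bD(\br)=\frac{\nu c_+^2}{v_+},\qquad
\bB(\br)=\frac{(\gamma+1)c_+^3}{2v_+}=k\bD(\br).
\]
Hence $\frac43k\bD-\bB$ is positive on the zeros of $\bG$ in the unit sphere. By
compactness of the sphere, we can fix $K$ so large that both
\[
\mathbf P_1=\tfrac43k\bD-\bB+\tfrac K2\bG\qquad\text{and}\qquad
\mathbf P_2=K\big(\bY+\tfrac12\bG\big)-\tfrac43k\bD
\]
are positive definite.

Apply Lemma \ref{poin} to $\psi$ and to $d\theta(\Phi)$. Since
$\frac34\cdot2>\frac43$, for small $\ds$ we get
\[
\frac34\int\bD(\Phi_x)\ge\frac43k\ds\big(\av{\bD(\Phi)}-\bD(\av\Phi)\big).
\]
By Jensen's inequality, $\av{\bG(\Phi)}\ge\bG(\av\Phi)$. So the left side in the lemma
is at least $\ds\av{\mathbf P_1(\Phi)}+\ds\mathbf P_2(\av\Phi)\ge c\,\ds\av{|\Phi|^2}$.
\end{proof}

\subsection{Proof of Lemma \ref{zero}}
\mbox{}

\smallskip\noindent
$\bullet$ {\bf Proof of \eqref{E1}:}
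Lemmas \ref{rel} and \ref{lead} give
\[
\cE_1'+c\,\ds\av{|\Phi|^2}+\frac14\int\bD(\Phi_x)\le C\cN .
\]
By \eqref{lin3}, $\|Z_x\|^2\le C\int\bD(\Phi_x)+C\cN$, and \eqref{E1} follows.

\smallskip\noindent
$\bullet$ {\bf Proof of \eqref{E3}:}
Let $\cM=\cD_1+\cD_2+\cN+(1+t)^{-3/2}\|\Phi\|^2$ and $\widetilde S=S+\dot XW^S_x$. By
Lemma \ref{lin} and \eqref{Xdot},
\begin{equation}\label{M}
\|\Phi_x\|^2+\|\Gamma\Phi\|^2+\|F\|^2+\int|\widetilde S||\Phi|\le C\cM .
\end{equation}
We use the two multipliers
\[
m=2(1+t)\omega,\qquad h=\frac1{\sqrt{1+t}}\arctan\frac{x}{\sqrt{1+t}} .
\]
By \eqref{hardy}, $m_t=\omega-(x\omega)_x$. Also $h_x=\omega$, and
\[
0<m\le2,\qquad|m_x|+|x\omega|\le C\sqrt\omega,\qquad
|h|+(1+t)|h_t|\le C(1+t)^{-1/2}.
\]

The third equation of \eqref{pert} is $\zeta_t=F_{3x}+\widetilde S_3$. Integrating by
parts and using \eqref{M}, we get
\begin{equation}\label{entropy}
\begin{aligned}
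\frac d{dt}\int m\zeta^2
&=\int\omega\zeta^2
+2\int\big(x\omega\,\zeta\zeta_x-(m\zeta)_xF_3+m\zeta\widetilde S_3\big)\\
&=\int\omega\zeta^2+O\big(\cM+\sqrt{\cM\cD_3}\big).
\end{aligned}
\end{equation}

For the acoustic modes, \eqref{pert} and \eqref{chain} give
\[
\psi_t=-\pi_x+F_{2x}+\widetilde S_2,\qquad
\pi_t=p_v\psi_x+p_sF_{3x}+O\big(|\widetilde S|+\Gamma|\Phi|\big),
\]
where $p_v$ and $p_s$ are evaluated at $W$. Hence
\[
(2\psi\pi)_t=-(\pi^2)_x+p_v(\psi^2)_x+2\pi F_{2x}+2p_s\psi F_{3x}
+O\big(|\widetilde S||\Phi|+\Gamma|\Phi|^2\big).
\]
Multiply by $h$ and integrate by parts, using $|W_x|\le|\Phi_x|+C\Gamma$. This yields
\begin{equation}\label{acoustic}
\frac d{dt}\int2h\psi\pi=\int\omega\big(\pi^2+|p_v|\psi^2\big)+\rho,
\end{equation}
where
\[
|\rho|\le C\int\Big(\big(|h_t|+|h|\Gamma+|h||\Phi_x|\big)|\Phi|^2
+\big(\omega|\Phi|+|\Phi_x|+\Gamma|\Phi|\big)|F|+|\widetilde S||\Phi|\Big).
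\]
By \eqref{q}, $|h_t|+|h|\Gamma\le C\big((1+t)^{-3/2}+\delta\omega+v^S_x\big)$. The cubic
term satisfies
\[
\int|h||\Phi_x||\Phi|^2\le C(1+t)^{-1/2}\|\Phi_x\|^{3/2}\|\Phi\|^{3/2}
\le C\|\Phi_x\|^2+C(1+t)^{-2}\|\Phi\|^6 .
\]
With \eqref{M}, these bounds give $\rho=O(\cM+\sqrt{\cM\cD_3})$.

Set $\cE_3=-\int(m\zeta^2+2h\psi\pi)$. As $v$ is a smooth function of $(p,s)$, we have
$|\Phi|^2\le C(\zeta^2+\pi^2+|p_v|\psi^2)$. Adding \eqref{entropy} and \eqref{acoustic}
and applying Young's inequality, we obtain \eqref{E3}. \qed

\section{Proof of Proposition \ref{apriori}}\label{sec5}

Only $\cD_2$ remains to be controlled. For $\phi_x$ we use the cross term of Kanel'
\cite{K}.

\begin{lemma}\label{first}
There is a functional $\cE_2(t)$, with
$c\|\Phi_x\|^2-C\|\Phi\|^2\le\cE_2\le C\|\Phi\|_{H^1}^2$, such that
\begin{equation}\label{E2}
\cE_2'+c\cD_2\le C(\cD_1+\cN).
\end{equation}
Moreover, $\big|\frac d{dt}\|(\phi_x,Z_x)\|^2\big|\le C(\cD+q^2)$.
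\end{lemma}

\begin{proof}
The first equation of \eqref{pert} is $\phi_t=\psi_x+\dot Xv^S_x$, and
$v_+dp(z)=R\,d\theta(z)-p_+z_1$. So \eqref{pert} and Lemma \ref{lin} give
\begin{equation}\label{frozen}
\begin{gathered}
\phi_t\approx\psi_x,\qquad\phi_{xt}\approx\psi_{xx},\\
\psi_t\approx\mu_+\psi_{xx}+\frac{p_+\phi_x-R\vartheta_x}{v_+},\qquad
c_v\vartheta_t\approx\theta_+\kappa_+\vartheta_{xx}-p_+\psi_x .
\end{gathered}
\end{equation}
Since $\frac d{dt}\|(\phi_x,Z_x)\|^2=2\int(\phi_x\phi_{xt}-Z_{xx}\cdot Z_t)$, the last
claim follows. By \eqref{frozen}, \eqref{rule} and Young's inequality,
\begin{align*}
\frac d{dt}\int\Big(\frac{\mu_+}2\phi_x^2-\psi\phi_x\Big)
&=\int\big(\phi_x(\mu_+\phi_{xt}-\psi_t)+\psi_x\phi_t\big)
\le-c\|\phi_x\|^2+C(\cD_1+\cN),\\
\frac d{dt}\|Z_x\|^2&=-2\int Z_{xx}\cdot Z_t
\le-c\|Z_{xx}\|^2+C\|\phi_x\|^2+C(\cD_1+\cN).
\end{align*}
Take $\cE_2=\int(\frac{\mu_+}2\phi_x^2-\psi\phi_x)+\beta\|Z_x\|^2$ with a small constant
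$\beta>0$. Then \eqref{E2} and the bounds on $\cE_2$ follow from \eqref{equiv}.
\end{proof}

The inequalities \eqref{E1}, \eqref{E2} and \eqref{E3} form a triangular system. Let
\[
\cE=A^2\cE_1+A\cE_2+\cE_3 .
\]
For a large constant $A$, independent of $\eps$, $\delta$ and $T$, the functional $\cE$
is comparable to $\|\Phi\|_{H^1}^2$ and
\[
\cE'+c\cD\le C\big(\eps\cD+q^{4/3}+(1+t)^{-3/2}\cE\big).
\]
Choose $\eps_1$ so small that the left side absorbs $C\eps\cD$. Since $(1+t)^{-3/2}$ is
integrable, Gronwall's inequality and \eqref{q} give \eqref{main}. The bounds
\eqref{extra} are contained in Lemmas \ref{inter} and \ref{first}. This proves
Proposition \ref{apriori}, and with it Theorem \ref{thm}. \qed

\end{document}
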